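# An elementary proof of the addition formula for Askey–Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink's addition formula for a two-parameter family of Askey–Wilson polynomials is proved without quantum groups. A contiguous relation for the non-symmetric Poisson kernel of the Al-Salam–Chihara polynomials is iterated along lattice paths, and a Pascal-type recurrence identifies the resulting path sums with Askey–Wilson polynomials.

## 1. Introduction and survey

Classical addition formulas describe how a matrix element of a group representation behaves on a product. For the Legendre polynomials the group is $SU(2)$, whose spin $l$ representation is a symmetric power of the spin $\frac12$ representation. The addition formula therefore amounts to the rule for multiplying $2\times2$ matrices, used $2l$ times.

Several $q$-analogues are known. Rahman and Verma [14] treated the continuous $q$-ultraspherical polynomials analytically. Koornwinder [10] obtained a formula for the little $q$-Legendre polynomials from the quantum $SU(2)$ group, and Rahman [13] then proved it by series manipulations. For a two-parameter family of Askey–Wilson polynomials, Noumi and Mimachi [12] found a degenerate addition formula. Koelink [7, thm. 4.1] found the general one, in which a non-symmetric Poisson kernel appears; see also his lectures [8, §6]. Koelink and Rosengren [9] derived a discrete formula of the same type, involving $q$-Racah polynomials, from the dynamical quantum group.

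The proof in [7] starts from the expression of the generalised matrix elements of the quantum group in terms of Askey–Wilson polynomials, established in earlier papers. It passes to commuting variables by means of an infinite-dimensional representation, two families of eigenvectors and the spectral theory of Jacobi matrices. We are not aware of an earlier proof of the general formula that avoids the quantum group.

Here we give a direct proof. In §2 we obtain a contiguous relation for the Poisson kernel by linear interpolation and a shift of the summation index. In §3 we evaluate a sum over paths by induction. In §4 we apply the contiguous relation $2l$ times and read off the addition formula. Beyond the definitions, the argument uses only the symmetry of the Askey–Wilson polynomials in their parameters. As in [7], a result of Askey, Rahman and Suslov [1] is quoted to write the kernel as a ${}_8W_7$-series. It has no other role.

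The idea of building higher spin from spin $\frac12$ by summing over paths is the fusion procedure of Kulish, Reshetikhin and Sklyanin [11] and Date et al. [3]; see also [16, Ch. 3]. Closest to our method is Rosengren's elementary treatment of $6j$-symbols [15], which contains path expansions and addition formulas for terminating series. Proposition 3.2 is in essence known from that work, cf. remark 3.4. The first two relations of lemma 2.1 are standard, cf. [7, remark 3.6], and proposition 2.2 may be viewed as a commutative form of the spin $\frac12$ case of [7, (2.3)]. We prove all of these from scratch. Our contribution is to apply fusion directly to the non-terminating kernel.

We fix $0<q<1$ and put $Q=q^2$. Our notation is that of Gasper and Rahman [4], with the base $Q$ suppressed. Thus $(a)_n=(a;Q)_n$ and $(a_1,\dots,a_r)_n=(a_1)_n\cdots(a_r)_n$. Negative indices are defined by requiring $(a)_{n+1}=(1-aQ^n)(a)_n$ for all $n\in\mathbb Z$. Throughout,
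$$
x=\tfrac12(X+X^{-1}),\qquad y=\tfrac12(Y+Y^{-1}),\qquad z=\tfrac12(Z+Z^{-1}),\qquad t=qZ .
$$

## 2. A contiguous relation for the Poisson kernel

This section provides the identity that replaces the multiplication of $2\times2$ matrices. We assume that $X$ and $Y$ are non-real points of the unit circle and that $0<|t|<1$.

The Al-Salam–Chihara polynomials in base $Q$ are given by the generating function [6, §14.8]
$$
G(u)=\sum_{m=0}^\infty H_m(x;\alpha,\beta)\frac{u^m}{(Q)_m}
=\frac{(\alpha u,\beta u)_\infty}{(uX,u/X)_\infty}.
$$
Write $H(x;\alpha,\beta)$ for the sequence $(H_m(x;\alpha,\beta))_{m\ge0}$. It is symmetric in $\alpha$ and $\beta$. Since $G$ is analytic in the unit disc, $H_m=O(\rho^m)$ for every $\rho>1$. On sequences of such growth we define two operators and a symmetric bilinear form:
$$
(U_\lambda f)_m=f_m-\lambda(1-Q^m)f_{m-1},\qquad
(V^\nu_\lambda f)_m=(1-\nu Q^m)f_m-\lambda f_{m+1},
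$$
$$
\langle f,g\rangle_\nu=\sum_{m=0}^\infty t^m\,\frac{(\nu Q^m)_\infty}{(Q)_m}\,f_m\,g_m .
$$
The series converges absolutely.

**Lemma 2.1.** *We have*

(i) $U_\alpha H(x;Q\alpha,\beta)=H(x;\alpha,\beta)$,

(ii) $V^{\alpha\beta}_\alpha H(x;\alpha,\beta)=(1-\alpha X)(1-\alpha/X)\,H(x;Q\alpha,\beta)$,

(iii) $\langle U_\lambda f,g\rangle_\nu=\langle f,V^\nu_{t\lambda}g\rangle_{Q\nu}$.

*Proof.* The generating function of $H(x;Q\alpha,\beta)$ is $G(u)/(1-\alpha u)$, which gives (i). The left hand side of (ii) has generating function
$$
\Bigl(1-\frac\alpha u\Bigr)G(u)+\frac\alpha u(1-\beta u)G(Qu)
=(1-2\alpha x+\alpha^2)\frac{G(u)}{1-\alpha u},
$$
where we used $(1-\alpha u)(1-\beta u)G(Qu)=(1-2xu+u^2)G(u)$. For (iii), replace $m$ by $m+1$ in the sum containing $f_{m-1}$. ∎

From now on $s,w,v$ are non-zero purely imaginary numbers. Put
$$
\begin{aligned}
K(s,w,v)&=\Bigl\langle H\Bigl(x;\frac{qs}{v},\frac{q}{sv}\Bigr),\,H\Bigl(y;\frac{qw}{v},\frac{q}{wv}\Bigr)\Bigr\rangle_{Q/v^2},\\
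D(s,w,v)&=\Bigl(\frac{qsX}{v},\frac{qX}{sv},\frac{qw}{vY},\frac{q}{wvY}\Bigr)_\infty,
\qquad \Phi=K/D .
\end{aligned}
\tag{2.1}
$$
The four arguments in $D$ are non-real, so $D\ne0$. Both $K$ and $D$ are invariant under $w\mapsto1/w$.

There are two *steps* from $w$. The *up step* goes to $qw$ and has *label* $w$. The *down step* goes to $w/q$ and has label $1/w$. For labels $a$ and $b$ define
$$
\omega_Z(a,b)=\frac{1-qZab}{1-b^2}.
$$
These are the weights of linear interpolation at the nodes $w^{\pm1}$. That is, for every polynomial $L$ of degree at most one,
$$
\sum_{b=w^{\pm1}}\omega_Z(a,b)\,L(b)=L(ta),
\tag{2.2}
$$
as one checks for $L(b)=1$ and $L(b)=b$.

**Proposition 2.2.** *Let $s\to s'$ and $v\to v'$ be steps with labels $a$ and $c$. Then*
$$
\sum_{w\to w'}\omega_Z(a,b)\,\omega_Y(b,c)\,\Phi(s',w',v')=\kappa\,\omega_X(a,c)\,\Phi(s,w,v),
$$
*where the sum is over the two steps from $w$ and $b$ is the label of $w\to w'$. Here $\kappa=1$ if $v'=v/q$, and $\kappa=qYZ/X$ if $v'=qv$.*

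*Proof.* Let $f$ and $g$ be the two sequences paired in (2.1), and let primes denote values at $(s',w',v')$. The parameters of $g$ are $qb/v$ and $q/(bv)$, and those of $g'$ are $Qb/v'$ and $1/(bv')$. The same holds for $f$ and $f'$ with $a$ in place of $b$. After cancelling $1-c^2$, we must show that
$$
S:=\sum_b\omega_Z(a,b)(1-qbcY)\frac{K'}{D'}=\kappa\,(1-qacX)\frac KD .
$$

Suppose $v'=v/q$, so that $c=1/v$, and put $\nu=Q/v^2$. The parameters $qac$ of $f$ and $qbc$ of $g$ get multiplied by $Q$, and the other two do not change. Hence $D=(1-qacX)(1-qbc/Y)D'$, and lemma 2.1(ii) gives
$$
S=\frac{1-qacX}{D}\sum_b\omega_Z(a,b)\,\langle f',V^\nu_{qbc}\,g\rangle_{Q\nu}.
$$
By (2.2) and lemma 2.1(iii), (i), the last sum equals
$$
\langle f',V^\nu_{tqac}\,g\rangle_{Q\nu}=\langle U_{qac}f',g\rangle_\nu=\langle f,g\rangle_\nu=K .
$$

Suppose $v'=qv$, so that $c=v$, and put $\nu=1/v^2$. Now $f$ and $g$ arise from $f'$ and $g'$ on multiplying the parameters $1/(qac)$ and $1/(qbc)$ by $Q$. Hence $D'=(1-X/(qac))(1-1/(qbcY))D$, and lemma 2.1(i) gives
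$$
S=\frac{-qcY}{(1-X/(qac))\,D}\sum_b\omega_Z(a,b)\,\langle f',b\,U_{1/(qbc)}\,g\rangle_\nu .
$$
The operator $b\,U_{1/(qbc)}$ has degree one in $b$. By (2.2) and lemma 2.1(iii), (ii), the last sum equals
$$
ta\,\langle f',U_{1/(tqac)}\,g\rangle_\nu
=ta\,\langle V^\nu_{1/(qac)}f',g\rangle_{Q\nu}
=ta\Bigl(1-\frac X{qac}\Bigr)\Bigl(1-\frac1{qacX}\Bigr)K .
$$
Thus $S=(tY/X)(1-qacX)K/D$. ∎

## 3. Askey–Wilson polynomials as sums over paths

Iterating proposition 2.2 produces sums of products of the weights $\omega$. In this section we evaluate these sums, with $Z$ as a free variable.

The Askey–Wilson polynomials in base $Q$ are [2, (1.15)]
$$
p_k(z;\alpha,\beta,\gamma,\delta)=\alpha^{-k}\sum_{r=0}^k
\frac{(Q^{-k},\Lambda,\alpha Z,\alpha/Z)_r}{(Q)_r}\,Q^r\,
(\alpha\beta Q^r,\alpha\gamma Q^r,\alpha\delta Q^r)_{k-r},
\tag{3.1}
$$
where $\Lambda=\alpha\beta\gamma\delta Q^{k-1}$. They are symmetric in $\alpha,\beta,\gamma,\delta$, see [2] or [4, §7.5]. By (3.1), $Z^kp_k$ is a polynomial in $Z$ with constant term $(\Lambda)_k$.

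**Lemma 3.1.** *Abbreviate $p_k(\alpha,\beta)=p_k(z;\alpha,\beta,\gamma,\delta)$ and put $p_{-1}=0$. Then*
$$
\begin{aligned}
&(1-\alpha\beta)\,p_k(\alpha,Q\beta)-(1-\alpha\beta Q^k)\,p_k(\alpha,\beta)\\
&\qquad=\beta(1-Q^k)(1-\gamma\delta Q^{k-1})(1-\alpha Z)(1-\alpha/Z)\,p_{k-1}(Q\alpha,Q\beta).
\end{aligned}
$$

*Proof.* The identity holds term by term. In the $r$th terms on the left, the factors that depend on $\beta$ combine to
$$
(\alpha\beta Q^{r+1})_{k-r}\bigl[(1-\alpha\beta)(Q\Lambda)_r-(1-\alpha\beta Q^r)(\Lambda)_r\bigr].
$$
The bracket vanishes for $r=0$ and equals $(\Lambda-\alpha\beta)(1-Q^r)(Q\Lambda)_{r-1}$ for $r\ge1$. Since
$$
\alpha^{-k}Q(1-Q^{-k})(\Lambda-\alpha\beta)=(Q\alpha)^{1-k}\beta(1-Q^k)(1-\gamma\delta Q^{k-1}),
$$
term $r$ on the left is term $r-1$ on the right. ∎

A *path* of length $N$ from $w$ is a sequence of steps $\mathbf w=(w=w_0\to w_1\to\dots\to w_N)$. If it has $k$ down steps, then $w_N=q^{N-2k}w$. It is *closed* if $w_N=w$. The *reflection* $w_r\mapsto 1/w_r$ interchanges up and down steps and preserves all labels. For paths $\mathbf s$ and $\mathbf w$ with labels $a_1,\dots,a_N$ and $b_1,\dots,b_N$, put
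$$
\Omega_Z(\mathbf s,\mathbf w)=\prod_{r=1}^N\omega_Z(a_r,b_r).
$$

**Proposition 3.2.** *Let $\mathbf s$ be a path of length $N$ from $s$ with $j$ up steps, and let $k\ge0$. The sum of $\Omega_Z(\mathbf s,\mathbf w)$ over the paths $\mathbf w$ of length $N$ from $w$ with $k$ down steps equals, as a rational function of $Z$,*
$$
R^N_{j,k}(Z;s,w)=\frac{(QZ)^k(1-Q^{N-2k}w^2)\,(qZsw)_{j-k}\,(qZw/s)_{N-j-k}}{(Q,Q/w^2)_k\,(w^2)_{N-k+1}}\;p_k(z;\alpha,\beta,\gamma,\delta),
$$
*where*
$$
\alpha=qQ^{N-j-k}w/s,\qquad \beta=qQ^{j-k}sw,\qquad \gamma=qs/w,\qquad \delta=q/(sw).
$$
*In particular, the sum does not depend on the order of the up and down steps of $\mathbf s$.*

*Proof.* We use induction on $N$. Clearly $R^0_{0,0}=1$. For $N=0$ and $k\ge1$ we have $\Lambda=\alpha\gamma=Q^{1-k}$. Every term of (3.1) then contains the factor $(\Lambda)_r(\alpha\gamma Q^r)_{k-r}=(Q^{1-k})_k=0$, so $R^0_{0,k}=0$, as required.

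Now consider a path $\mathbf s$ of length $N+1$. By the symmetry of $p_k$, the claimed formula is unchanged when $\mathbf s$ is reflected. So we may assume that $\mathbf s$ ends with an up step, preceded by $N$ steps of which $j$ are up. Its last label is then $q^{2j-N}s$. The last step of $\mathbf w$ is either up, with label $q^{N-2k}w$, or down, with label $q^{2k-2-N}/w$. With $\alpha,\beta,\gamma,\delta$ as in the statement, we therefore have to show that
$$
R^{N+1}_{j+1,k}=\frac{1-\beta Z}{1-\alpha\beta/Q}\,R^N_{j,k}
+\frac{Q\beta(Z-\alpha)}{1-Q\alpha\beta}\,R^N_{j,k-1},
\tag{3.2}
$$
where $R^N_{j,-1}=0$. Put
$$
F=\frac{(QZ)^k(qZsw)_{j+1-k}(qZw/s)_{N-j-k}}{(Q,Q/w^2)_k\,(w^2)_{N-k+2}} .
$$
Since $\alpha\beta=Q^{N+1-2k}w^2$ and $\gamma\delta=Q/w^2$, we have
$$
\begin{aligned}
R^{N+1}_{j+1,k}&=F\,(1-\alpha\beta)\,p_k(\alpha,Q\beta),\\
R^N_{j,k}&=F\,\frac{(1-\alpha\beta/Q)(1-\alpha\beta Q^k)}{1-\beta Z}\,p_k(\alpha,\beta),\\
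R^N_{j,k-1}&=F\,\frac{(1-Q\alpha\beta)(1-Q^k)(1-\gamma\delta Q^{k-1})(1-\alpha Z)}{QZ}\,p_{k-1}(Q\alpha,Q\beta).
\end{aligned}
$$
So (3.2) is lemma 3.1 multiplied by $F$. ∎

Fix $l\in\mathbb Z_+$. For $0\le n\le l$ we factor $R^{2l}_{l,l-n}(Z;s,w)=M_n(w)E_n(Z;s,w)$, with
$$
\begin{aligned}
M_n(w)&=\frac{Q^{l-n}(1-Q^{2n}w^2)\,(Q^{l+n+1})_{l-n}}{(Q,Q/w^2)_{l-n}\,(w^2)_{l+n+1}},\\
E_n(Z;s,w)&=\frac{Z^{l-n}(qZsw,qZw/s)_n}{(Q^{l+n+1})_{l-n}}\;
p_{l-n}\Bigl(z;\frac{qQ^nw}{s},qQ^nsw,\frac{qs}{w},\frac q{sw}\Bigr).
\end{aligned}
$$
Then $M_n(w)>0$ because $w^2<0$, and $E_n$ is a polynomial in $Z$ with constant term $1$. For $1\le n\le l$ we set $M_{-n}(w)=M_n(1/w)$ and $E_{-n}(Z;s,w)=E_n(Z;s,1/w)$.

**Corollary 3.3.** *For $|n|\le l$, let $\mathcal P_n(w)$ be the set of paths of length $2l$ from $w$ to $Q^nw$. Then*
$$
\sum_{\mathbf w\in\mathcal P_n(w)}\Omega_Z(\mathbf s,\mathbf w)=M_n(w)\,E_n(Z;s,w)
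\qquad\text{for every }\mathbf s\in\mathcal P_0(s),
\tag{3.3}
$$
$$
\sum_{\mathbf v\in\mathcal P_0(v)}\Omega_Z(\mathbf w,\mathbf v)=M_0(v)\,E_n(Z;v,w)
\qquad\text{for every }\mathbf w\in\mathcal P_n(w).
\tag{3.4}
$$

*Proof.* For $n\ge0$, (3.3) is a case of proposition 3.2. For $n<0$ it follows by reflecting $\mathbf w$.

Put $\pi(\mathbf w)=\prod_r(1-b_r^2)^{-1}$. Taking $Z=0$ in (3.3) shows that the sum of $\pi$ over $\mathcal P_n(w)$ is $M_n(w)$. The definition of $\omega_Z$ gives
$$
\pi(\mathbf w)\,\Omega_Z(\mathbf w,\mathbf v)=\pi(\mathbf v)\,\Omega_Z(\mathbf v,\mathbf w).
$$
Sum this over $\mathbf w\in\mathcal P_n(w)$ and $\mathbf v\in\mathcal P_0(v)$. By proposition 3.2, the left hand side $T$ of (3.4) does not depend on $\mathbf w$. Using (3.3), we get $M_n(w)\,T=M_0(v)M_n(w)E_n(Z;v,w)$, which is (3.4). ∎

**Remark 3.4.** Applying (2.2) to each factor of $\prod_r(1-q^{r-1}ta_ru)$ in turn gives
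$$
(tsu)_j\,(tu/s)_{N-j}=\sum_{k=0}^N R^N_{j,k}(Z;s,w)\,(uw)_{N-k}\,(u/w)_k .
$$
So the $R^N_{j,k}$ are the connection coefficients that Rosengren [15, §2.3] expresses as ${}_4\varphi_3$-series. This fact is not needed below.

## 4. The addition formula

We now combine the two preceding sections, with $X,Y,Z$ as in §2. Let $\mathbf s$ and $\mathbf v$ be paths of length $N$ from $s$ and $v$, and let $\mathbf v$ have $h$ up steps. Applying proposition 2.2 $N$ times, starting with the last step, gives
$$
\sum_{\mathbf w}\Omega_Z(\mathbf s,\mathbf w)\,\Omega_Y(\mathbf w,\mathbf v)\,\Phi(s_N,w_N,v_N)
=\Bigl(\frac{qYZ}{X}\Bigr)^{h}\,\Omega_X(\mathbf s,\mathbf v)\,\Phi(s,w,v),
\tag{4.1}
$$
where $\mathbf w$ runs over all paths of length $N$ from $w$.

Take $N=2l$, fix a closed path $\mathbf s$, and sum (4.1) over all closed paths $\mathbf v$. Each of these has $h=l$. On the left use (3.4) and then (3.3), and on the right use (3.3). After cancelling $M_0(v)$ we obtain
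$$
\sum_{n=-l}^l M_n(w)\,E_n(Z;s,w)\,E_n(Y;v,w)\,\Phi(s,Q^nw,v)
=\Bigl(\frac{qYZ}{X}\Bigr)^{l}E_0(X;s,v)\,\Phi(s,w,v).
\tag{4.2}
$$
This is the addition formula. It remains to write it in the notation of [7].

For $\sigma,\tau,\mu\in\mathbb R$, that notation is
$$
p_k^{(m,n)}(z;q^\mu,q^\sigma|q^2)=p_k\bigl(z;q^{1+\sigma-\mu},q^{1+2m+\mu-\sigma},-q^{1-\sigma-\mu},-q^{1+2n+\sigma+\mu}\bigr),
$$
$$
C^{l,n}(\mu)=q^{l+n}\begin{bmatrix}2l\\ l-n\end{bmatrix}_{Q}^{1/2}
\left(\frac{1+q^{-4n-2\mu}}{(1+q^{-2\mu})(-q^{2-2\mu})_{l-n}(-q^{2+2\mu})_{l+n}}\right)^{1/2},
$$
$$
d^{l,n}_{\mu,\sigma}=\frac{q^{-l}\,C^{l,0}(\sigma)\,C^{l,n}(\mu)}{(Q^{l+n+1})_{l-n}} .
$$
The non-symmetric Poisson kernel is
$$
P(t;x,y;\tau;\sigma,\mu)=\sum_{m=0}^\infty
\frac{H_m(x;q^{1+\sigma-\tau},-q^{1-\sigma-\tau})\,H_m(y;q^{1+\mu-\tau},-q^{1-\mu-\tau})}{(Q,-q^{2-2\tau})_m}\,t^m ,
\tag{4.3}
$$
which converges for $x,y\in[-1,1]$ and $|t|<1$. By Askey, Rahman and Suslov [1, §14], see also Ismail and Stanton [5], for small $|t|$ it equals
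$$
\begin{aligned}
&\frac{(-q^{-\sigma-\mu}t,\ \xi tY,\ \xi t/Y,\ \eta tX,\ \eta t/X)_\infty}
{(\xi\eta t,\ tXY,\ tX/Y,\ tY/X,\ t/(XY))_\infty}\\
&\qquad\times{}_8W_7\bigl(\xi\eta t/Q;\,-q^{\sigma+\mu}t,\ \eta Y,\ \eta/Y,\ \xi X,\ \xi/X;\,Q,\,-q^{-\sigma-\mu}t\bigr),
\end{aligned}
$$
where $\xi=q^{1+\sigma-\tau}$ and $\eta=q^{1+\mu-\tau}$. This is the expression for $P$ in [7, (4.2)], and (4.3) is its analytic continuation to $|t|<1$.

**Theorem 4.1** (Koelink [7]). *Let $l\in\mathbb Z_+$ and $\sigma,\tau,\mu\in\mathbb R$. Let $x=\cos\psi$, $y=\cos\theta$, $z=\cos\phi$, and write $P_\mu=P(qe^{i\phi};x,y;\tau;\sigma,\mu)$. Then*
$$
\begin{aligned}
&d^{l,0}_{\tau,\sigma}\,p_l^{(0,0)}(x;q^\tau,q^\sigma|q^2)\,P_\mu\\
&=\sum_{n=0}^l A_n\,e^{-in\phi}
\bigl(-q^{1+\sigma+\mu}e^{i\phi},\,q^{1-\sigma+\mu}e^{i\phi},\,q^{1+\mu-\tau}e^{i\theta},\,q^{1+\mu-\tau}e^{-i\theta};q^2\bigr)_n\\
&\qquad\qquad\times p^{(n,n)}_{l-n}(z;q^\mu,q^\sigma|q^2)\,p^{(n,n)}_{l-n}(y;q^\mu,q^\tau|q^2)\,P_{\mu+2n}\\
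&\quad+\sum_{n=1}^l B_n\,e^{-in\phi}
\bigl(-q^{1-\sigma-\mu}e^{i\phi},\,q^{1+\sigma-\mu}e^{i\phi},\,-q^{1-\mu-\tau}e^{i\theta},\,-q^{1-\mu-\tau}e^{-i\theta};q^2\bigr)_n\\
&\qquad\qquad\times p^{(n,n)}_{l-n}(z;q^{-\mu},q^{-\sigma}|q^2)\,p^{(n,n)}_{l-n}(y;q^{-\mu},q^{-\tau}|q^2)\,P_{\mu-2n},
\end{aligned}
$$
*where*
$$
A_n=d^{l,n}_{\mu,\tau}\,d^{l,n}_{\mu,\sigma}\,q^{n(\tau+\mu+n)},\qquad
B_n=(-1)^n\,d^{l,n}_{-\mu,-\tau}\,d^{l,n}_{-\mu,-\sigma}\,q^{n(\tau-\mu+n)} .
$$
*The identity holds for all real $\psi,\theta,\phi$, and for complex values whenever the series (4.3) that occur in it converge.*

*Proof.* In (4.2) take
$$
s=iq^\sigma,\quad w=iq^\mu,\quad v=iq^\tau,\qquad X=e^{i\psi},\quad Y=e^{i\theta},\quad Z=e^{i\phi}.
$$
Then $K(s,Q^nw,v)=(Q/v^2)_\infty P_{\mu+2n}$ for all $n$. For $n\ge0$, the definitions show that $M_{\pm n}(w)=C^{l,n}(\pm\mu)^2$ and that the Askey–Wilson polynomial in $E_{\pm n}(Z;s,w)$ is $p^{(n,n)}_{l-n}(z;q^{\pm\mu},q^{\pm\sigma}|q^2)$. Moreover,
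$$
\frac{D(s,w,v)}{D(s,Q^nw,v)}=\frac{(qw/(vY))_n}{(qQ^{-n}/(wvY))_n}
=q^{n^2}(-wvY)^n\,\frac{(qw/(vY))_n}{(qwvY)_n}.
$$

Multiply (4.2) by
$$
\frac{q^{-2l}\,C^{l,0}(\sigma)\,C^{l,0}(\tau)\,D(s,w,v)}{(YZ)^l\,(Q/v^2)_\infty}.
$$
Its right hand side becomes $d^{l,0}_{\tau,\sigma}\,p_l^{(0,0)}(x;q^\tau,q^\sigma|q^2)P_\mu$. The term with index $n\ge0$ becomes
$$
\begin{aligned}
&d^{l,n}_{\mu,\tau}\,d^{l,n}_{\mu,\sigma}\;q^{n^2}(-wv)^n\,Z^{-n}
\Bigl(qZsw,\frac{qZw}{s},\frac{qwY}{v},\frac{qw}{vY}\Bigr)_n\\
&\qquad\times p^{(n,n)}_{l-n}(z;q^\mu,q^\sigma|q^2)\,p^{(n,n)}_{l-n}(y;q^\mu,q^\tau|q^2)\,P_{\mu+2n}.
\end{aligned}
$$
Since $-wv=q^{\tau+\mu}$, this is the $n$th term of the first sum in the theorem.

Because $\Phi(s,Q^{-n}w,v)=\Phi(s,Q^n/w,v)$, the term with index $-n$ is found by the same calculation with $1/w$ in place of $w$. As $-v/w=-q^{\tau-\mu}$ and $C^{l,0}$ is an even function, it is the $n$th term of the second sum.

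This proves the identity for $x,y\in(-1,1)$ and $0<|Z|<1/q$. Both sides are Laurent series in $Z$ whose coefficients are polynomials in $x$ and $y$. These coefficients therefore agree for all complex $x$ and $y$, which gives the remaining cases. ∎

**Remark 4.2.** (i) The paths in (4.1) need not be closed. Let $\mathbf s$ have $j$ up steps, and sum over all $\mathbf v$ with $m$ down steps, where $0\le j,m\le N$. Proposition 3.2 gives
$$
\begin{aligned}
&\sum_{k=0}^N R^N_{j,k}(Z;s,w)\,R^N_{N-k,m}(Y;w,v)\,\Phi(q^{2j-N}s,\,q^{N-2k}w,\,q^{N-2m}v)\\
&\qquad=\Bigl(\frac{qYZ}{X}\Bigr)^{N-m}R^N_{j,m}(X;s,v)\,\Phi(s,w,v).
\end{aligned}
$$
The Askey–Wilson polynomial on the right is $p_m^{(N-j-m,\,j-m)}(x;q^\tau,q^\sigma|q^2)$. So the same argument yields an addition formula for every pair of non-negative integer superscripts.

(ii) The constants in theorem 4.1 have a probabilistic meaning. Consider the random walk that moves from $\mu$ to $\mu\pm1$ with probability $(1+q^{\pm2\mu})^{-1}$. Then $\pi(\mathbf w)$ is the probability of the path $\mathbf w$, and $C^{l,n}(\mu)^2=M_n(w)$ is the probability of going from $\mu$ to $\mu+2n$ in $2l$ steps.
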